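\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainconj}{Conjecture}
\renewcommand{\themainconj}{\Alph{mainconj}}
\newtheorem{mainthm}[mainconj]{Theorem}
\newtheorem{maincor}[mainconj]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\LGW}{\mathsf{LGW}}
\newcommand{\OGW}{\mathsf{OGW}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\vac}{|0\rangle}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sfp}{\mathsf{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

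\title{The log-open correspondence for arbitrary Looijenga pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the all-genus logarithmic Gromov--Witten invariants with a $\lambda_g$ insertion of an arbitrary Looijenga pair as finite sums of open Gromov--Witten invariants of a smooth toric Calabi--Yau threefold. There is no restriction on the number of boundary components, on their self-intersections or on the contact orders, and no toric deformation is required. This extends the correspondence conjectured by Bousseau, Brini and van Garrel, and proved by Schuler for a class of two-component pairs, at the price of a sum over curve classes and branes. When all point conditions lie on the boundary, we give the threefold and the classes explicitly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

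Bousseau, Brini and van Garrel \cite{BBvG} proposed a comparison between two enumerative theories.
\begin{itemize}
\item \textbf{Logarithmic Gromov--Witten theory} of a Looijenga pair $(S\,|\,D)$. Here $S$ is a smooth projective rational surface and $D=D_1+\dots+D_l$ is a singular nodal anticanonical curve. The invariants $\LGW_g$ count genus $g$ curves with prescribed tangencies to $D$, with point conditions and an insertion of $(-1)^g\lambda_g$.
\item \textbf{Open Gromov--Witten theory} of a toric Calabi--Yau threefold $X$. The invariants $\OGW_{g,\mathbf c,\beta'}(X,\mathbf L)$ count bordered curves of class $\beta'$ whose $j$th boundary circle winds $c_j$ times around a framed Aganagic--Vafa brane $L_j$.
\end{itemize}
Their prediction concerns curves of class $\beta$ which meet each $D_i$ once, with order $c_i=D_i\cdot\beta>0$, and pass through $l-1$ interior points.

\begin{mainconj}[{\cite[Conjecture 1.3]{BBvG}}]\label{conj}
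Under positivity assumptions there are $X$, branes $\mathbf L=(L_1,\dots,L_{l-1})$ and a class $\beta'$ such that
\[
\sum_{g\geq0}\hbar^{2g-2}\,\OGW_{g,\mathbf c,\beta'}(X,\mathbf L)=\prod_{i<l}\frac{(-1)^{c_i-1}}{c_i}\cdot\frac{(-1)^{c_l-1}}{2\sin(c_l\hbar/2)}\sum_{g\geq0}\hbar^{2g-1}\,\LGW_g .
\]
\end{mainconj}

This was checked for finitely many deformation families of pairs with nef components in \cite{BBvG,BS}. Schuler \cite[Theorem B]{Sch} gave a geometric proof, allowing several contacts with $D_1$, under the following hypotheses: $l=2$, $D_2^2\geq0$, the pair $(S\,|\,D_1)$ deforms to a toric pair, and there is only one contact with $D_2$. We prove a correspondence which needs none of them.

\subsection{Logarithmic-open correspondence}
Consider curves of class $\beta$ with contact markings $0,\dots,n$ of orders $c_0,\dots,c_n>0$, distributed in any way among the components of $D$. Let $0\leq m\leq n$. We impose $m$ interior point conditions and fix the positions on $D$ of the last $n-m$ markings. Put $\mathbf c=(c_1,\dots,c_n)$.

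\begin{mainthm}[Theorem \ref{thm:main}]\label{thm:B}
For every Looijenga pair and all such data there are a smooth toric Calabi--Yau threefold $X$ and a finite family of pairs $(\beta',\mathbf L)$, each consisting of a curve class and an $n$-tuple of framed outer branes, such that
\begin{equation}\label{eq:main}
\sum_{(\beta',\mathbf L)}\ \sum_{g\geq0}\hbar^{2g-2}\,\OGW_{g,\mathbf c,\beta'}(X,\mathbf L)=\frac{(-1)^{D\cdot\beta+n+1}}{c_1\cdots c_m}\cdot\frac{1}{2\sin(c_0\hbar/2)}\sum_{g\geq0}\hbar^{2g-1}\,\LGW_g .
\end{equation}
\end{mainthm}

The theorem covers pairs with no nef component, including those with negative definite boundary. Without interior points it is completely explicit.

\begin{mainthm}[Construction \ref{constr:fern}]\label{thm:C}
For $m=0$, one can take for $X$ the threefold of a self-similar tree, the \emph{fern}, which depends only on a toric model of $(S\,|\,D)$ and a bound for the degree. The classes $\beta'$ are given by the linear formula \eqref{eq:degree}.
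\end{mainthm}

Taking $m=n=l-1$ in Theorem \ref{thm:B} gives the following.

\begin{maincor}
Conjecture \ref{conj} holds for every $l$ and without any positivity assumption, provided that its left-hand side is summed over a finite family of pairs $(\beta',\mathbf L)$.
\end{maincor}

We do not prove that a single class and one brane per component suffice, which is what Conjecture \ref{conj} literally asks. Our $X$ also depends on the degree and, as in \cite{Sch}, need not be semiprojective. Where Schuler's hypotheses hold, his threefold is smaller than ours and his formula has only one term.

\subsection{Topological vertex}
The left-hand side of \eqref{eq:main} is computed by the topological vertex, so the same is now true of the logarithmic invariants of every Looijenga pair. For $n=0$ there are no branes, and counts of $\mathbb A^1$-curves become sums of closed invariants of $X$. See Section \ref{sec:app}.

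\subsection{Strategy}
The proof in \cite{Sch} passes through the total space of $\mathcal O_S(-D_2)$ and localises. We compare the two sides through the quantum torus Lie algebra instead.

In Step I the logarithmic invariants become the coefficients of one wall of a scattering diagram. In Step II we use the invariance of the topological vertex under the same Lie algebra to build trees whose amplitudes are prescribed vectors in Fock space. The main observation is that such a tree can \emph{factorise} a group element into two half-plane parts: a comb with many parallel teeth sees one factor on its teeth and the other on its last leg. In Step III we show that for $m=0$ the wall is obtained by repeating this factorisation while turning around the fan. This gives the fern. In Step IV we show that every wall produced by interior points can be obtained from products, inverses and factorisations.

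\subsection{Context \& Prospects}
Step I follows Gross--Pandharipande--Siebert \cite{GPS}, Filippini--Stoppa \cite{FS} and Bousseau \cite{Bou19,Bou20}. Walls emitted from marked points are due to Gross \cite{Gro}. The quantum torus symmetry of the vertex is known from work of Awata--Feigin--Shiraishi \cite{AFS}, Nakatsu--Takasaki \cite{NaT} and Do--Parker \cite{DP}; we reprove it to fix signs. Lemma \ref{lem:bridge} is an instance of what physicists call Higgsing \cite{HZ}. Step IV uses the positive law in nilpotent groups of Mal'cev and Neumann--Taylor \cite{NeT}.

The case of two components with $D_1\cdot\beta=0$ was treated, under toric and positivity hypotheses, by van Garrel, Nabijou and Schuler \cite{GNS}. Yu, Zhang and Zong \cite{YZZ} start from a toric threefold with several branes and relate its genus zero open invariants to relative and local ones. It remains open for which pairs the sum in \eqref{eq:main} can be reduced to one term.

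\section{Statement of the main result}

Throughout, $q=e^{\ri\hbar}$, $[a]=q^{a/2}-q^{-a/2}$ and $\mathbb K=\mathbb C(q^{1/2})$.

\subsection{Logarithmic Gromov--Witten theory}
Let $\overline M_g$ be the moduli space of genus $g$, class $\beta$ stable logarithmic maps to $(S\,|\,D)$ with labelled contact markings $0,\dots,n$ and $m$ interior markings. The markings $0,\dots,m$ are called \emph{free} and the markings $m+1,\dots,n$ \emph{fixed}. The virtual dimension is $g+n+m$, and we set
\[
\LGW_g=\int_{[\overline M_g]^{\mathrm{virt}}}(-1)^g\lambda_g\prod_{\alpha=1}^m\mathrm{ev}_\alpha^*[\mathrm{pt}_S]\prod_{j=m+1}^n\mathrm{ev}_j^*[\mathrm{pt}_D].
\]

These numbers are invariant under deformations and corner blowups \cite{AW}. By \cite[Proposition 1.3]{GHK} we may therefore assume that $S$ is the blowup of a smooth projective toric surface $\overline S$ at general points of its boundary. Let $\rho_0,\dots,\rho_{r-1}\in\Z^2$ generate the rays of the fan in anticlockwise order, with indices read modulo $r$. We write
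\begin{itemize}
\item $v_j$ for the ray of marking $j$, numbered so that $v_0=\rho_0$;
\item $E_i$, $i\in I$, for the exceptional curves, $\eta_i$ for their rays, and $d_i=E_i\cdot\beta$.
\end{itemize}
Then $\sum_jc_jv_j+\sum_id_i\eta_i=0$. We may assume that $\eta_i\neq\rho_0$ for all $i$: add the ray $-\rho_0$ and move such blowups to it by elementary transformations. If some $d_i$ is negative, the invariants vanish by Proposition \ref{prop:trop}. We thus assume $d_i\geq0$.

Introduce variables $t_i$ for $i\in I$, $x_j$ for $j>m$, and $x_{j,\alpha}$ for $1\leq j,\alpha\leq m$. Let $R$ be the $\mathbb K$-algebra they generate, subject to $t_i^{d_i+1}=0$ and to the vanishing of any product of two $x$-variables which share an index $j$ or an index $\alpha$. The \emph{charge} of $t_i$ is $\eta_i$, and that of $x_j$ and $x_{j,\alpha}$ is $c_jv_j$. The charge $\overline\fm\in\Z^2$ of a monomial $\fm$ is defined additively. The \emph{complete} monomials are
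\[
\prod_it_i^{d_i}\prod_{j\leq m}x_{j,\sigma(j)}\prod_{j>m}x_j,\qquad\sigma\in\mathfrak S_m .
\]
They have charge $-c_0\rho_0$.

\subsection{Open Gromov--Witten theory}
A smooth toric Calabi--Yau threefold $X$ is given by a collection of unimodular lattice triangles in the plane which meet along faces. Its toric diagram is the dual trivalent graph, and each edge has a primitive direction. An outer brane lies on a non-compact edge, with outward direction $w$ say, and a framing is a vector $\mathsf f$ with $\det(w,\mathsf f)=1$. As in \cite{Sch}, we define open invariants through the formal relative invariants of \cite{LLLZ}, which do not require $X$ to be semiprojective; see also \cite{FL}. Boundary circles are labelled, and $\beta'$ is the class that remains after subtracting the standard discs. We only use the vertex formula, Theorem \ref{thm:vertex}, which also fixes our signs. Reflecting the diagram multiplies $\OGW$ by $(-1)^n$, and this accounts for the different sign in \cite{Sch}.

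\begin{defn}
A \emph{toric tree} is a finite trivalent tree with a root leg, possibly without vertices. Its other legs are \emph{leaves}. Edges are oriented away from the root and carry primitive vectors $w_e\in\Z^2$. At each vertex the incoming vector $u$ and the outgoing vectors $w,w'$ satisfy $u=w+w'$ and $\det(w,w')=\pm1$. We allow two decorations.
\begin{enumerate}
\item A vertex with $\det(u,\eta_i)=1$ and an outgoing vector $-\eta_i$ may be labelled by $i$.
\item A leaf $w$ may carry a brane with framing $\mathsf f$, together with a list of $x$-variables whose charges are positive multiples of $\mathsf f$. Repetitions are allowed.
\end{enumerate}
A \emph{closed tree} $T$ consists of toric trees $T^-$ and $T^+$ with root vectors $-\rho_0$ and $\rho_0$, joined along their roots. It must have at least one vertex.
\end{defn}

A \emph{placement} on $T$ puts a power of $t_i$ at each vertex labelled $i$, and selects some entries from the list of each brane. It gives an edge $e$ the degree
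\begin{equation}\label{eq:degree}
\deg(e)=\det\big(w_e,\ \text{total charge placed beyond }e\big).
\end{equation}
The placement is \emph{complete} if the product of everything placed is a complete monomial. In that case $T^-$ and $T^+$ give their common root the same degree, and each marking $j\geq1$ is assigned a brane $L_j$.

The triangles dual to $T$ may overlap in the plane. To separate them we insert \emph{bridges}. A bridge replaces an edge $u$ by three consecutive edges $u$, $u-v$, $u$ and two new leaves $v$, $-v$, where $\det(u,v)=1$.

\begin{lem}\label{lem:planar}
After inserting bridges, a closed tree is the toric diagram of a smooth toric Calabi--Yau threefold $X$. The compact edges form a basis of $H_2(X,\Z)$.
\end{lem}

\begin{proof}
A bridge is dual to a unimodular parallelogram. Bridges thus let us extrude a side of a triangle by any length, along any outward vector which forms a lattice basis with that side. We show by induction that the triangles of a toric tree can be made to form an embedded polygon which lies on one side of the line through its root side, and meets that line only in this side.

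Choose coordinates in which the first triangle has vertices $(0,0)$, $(1,0)$, $(0,1)$ and the root side is vertical. The three half-strips
\[
\{0\leq y\leq1,\ x\leq0\},\qquad\{0\leq x+y\leq1,\ y\leq0\},\qquad\{0\leq x\leq1,\ x+y\geq1\}
\]
are extrusions of its sides. They point in different directions and meet each other only in vertices of the triangle. Truncate the last two far away and attach the polygons of the two subtrees to their ends. Then truncate the first so far out that everything else lies to the right of its end. This completes the induction.

The polygons of $T^-$ and $T^+$ now lie on opposite sides of their common side. Their union is an embedded triangulated polygon without interior vertices, which gives both claims.
\end{proof}

Given a complete placement and an integer $k_\gamma\geq0$ for each bridge $\gamma$, let $\beta'$ be the class with degree $k_\gamma$ on the middle edge of $\gamma$ and degree $\deg(e)$ on every other compact piece of an edge $e$ of $T$. We call the resulting pairs $(\beta',\mathbf L)$ the \emph{family of $T$}. Only finitely many of them have non-zero invariants, by Lemma \ref{lem:bridge}, and we discard the others.

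\subsection{Statement of the main correspondence}

\begin{construction}\label{constr:fern}
Let $m=0$. Fix $N\geq\sum_id_i+\sum_{j\geq1}c_j$ and put
\[
M=|I|+1+N\max_{s,s'}|\det(\rho_s,\rho_{s'})|,\qquad I_s=\{i\in I:\eta_i=\rho_s\}.
\]
The \emph{comb} $C_s$ is a path of $|I_s|+M$ vertices with root vector $\rho_{s-1}$.
\begin{itemize}
\item Its first $|I_s|$ vertices are labelled by the elements of $I_s$, and each has a leaf $-\rho_s$.
\item Each of the remaining $M$ vertices has a leaf $\rho_s$, called a \emph{tooth}.
\item The path ends in the leaf $\rho_{s-1}+(|I_s|-M)\rho_s$. This carries a brane with framing $\rho_s$, whose list consists of the $x_j$ with $v_j=\rho_s$.
\end{itemize}
Start from $C_1$, graft a copy of $C_2$ onto each tooth, graft a copy of $C_3$ onto each new tooth, and continue up to $C_{rN}$. The \emph{fern} is the closed tree for which $T^+$ is this tree and $T^-$ is a bare leaf.
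\end{construction}

\begin{thm}\label{thm:main}
For every Looijenga pair and all data $(\beta,c_0,\mathbf c,m)$ there is a closed tree whose family satisfies \eqref{eq:main}. For $m=0$ the fern is such a tree.
\end{thm}

\section{Step I: from logarithmic invariants to scattering}

\subsection{Tropical curves}
Let $\boldsymbol\mu=(\mu_i)_{i\in I}$, where $\mu_i$ is a partition of $d_i$. Consider rational tropical curves in $\R^2$ with labelled legs $c_jv_j$ for $0\leq j\leq n$, and a labelled leg $a\eta_i$ for each part $a$ of $\mu_i$. We require them to pass through $m$ general points, and all legs except the free ones to lie on prescribed general lines. Let $\mathsf N_{\boldsymbol\mu}$ be their number, where a trivalent vertex with edge vectors $p,p',-p-p'$ has weight $[\,|\det(p,p')|\,]$.

\begin{prop}\label{prop:trop}
With $a$ running over all parts of $\boldsymbol\mu$,
\[
\sum_g\hbar^{2g-1+n}\,\LGW_g=\frac{(-\ri)^{n-1}}{c_{m+1}\cdots c_n}\sum_{\boldsymbol\mu}\frac{\mathsf N_{\boldsymbol\mu}}{|\Aut\boldsymbol\mu|}\prod_a\frac{(-1)^{a-1}}{a[a]} .
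\]
\end{prop}

\begin{proof}
Let $\overline{\LGW}_{g,\boldsymbol\mu}$ be the invariant of $\overline S$ with an additional fixed marking for each of the $\ell$ parts of $\boldsymbol\mu$. Bousseau's correspondence theorem with fixed boundary points \cite[Theorem 6]{Bou19} states that
\[
\mathsf L_{\boldsymbol\mu}:=\sum_g\hbar^{2g-1+n+\ell}\,\overline{\LGW}_{g,\boldsymbol\mu}=\frac{(-\ri)^{n-1+\ell}\,\mathsf N_{\boldsymbol\mu}}{c_{m+1}\cdots c_n\prod_aa}.
\]
It therefore suffices to prove
\begin{equation}\label{eq:blowup}
\sum_g\hbar^{2g-1+n}\,\LGW_g=\sum_{\boldsymbol\mu}\frac{\mathsf L_{\boldsymbol\mu}}{|\Aut\boldsymbol\mu|}\prod_a\frac{(-1)^{a-1}}{2\sin(a\hbar/2)} .
\end{equation}
For $n=0$ this is proved in \cite[Section 5]{Bou20}, and a version with one interior point is used in \cite{KSU}. We follow Bousseau's method.

\emph{Degeneration.} Blow up $\partial\overline S\times\{0\}$ in $\overline S\times\mathbb A^1$. The central fibre consists of $\overline S$ and a ruled surface over each boundary component. It tropicalises to a polyhedral decomposition of $\R^2$ with vertices $0$ and $\rho_s$. Blowing up the constant sections through the centres of $S\to\overline S$ gives a projective logarithmically smooth degeneration of $S$.

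The tropicalisation of a stable logarithmic map to its central fibre becomes balanced if we attach virtual legs $(E_i\cdot\beta_V)\eta_i$ to each vertex $V$. Such a leg is non-zero only if $V$ lies on $\R_{\geq1}\eta_i$. Finitely many types occur. We impose the boundary conditions by constant sections, so that fixed legs, like virtual ones, lie on lines through the origin. After base change, we impose the interior conditions by sections which tropicalise to rational points $z_1,\dots,z_m$. We take these close to the origin and general with respect to the finitely many types.

\emph{Trees.} The class $\lambda_g$ vanishes on families of curves whose dual graph has a cycle \cite[Section 3]{Bou19}, so only maps of compact type matter. Take the tropicalisation of such a map and collapse its contracted edges. The \emph{moment} of an edge through $z$ with vector $p$ is $\det(z,p)$. Moments add up to zero at each vertex, and fixed and virtual legs have moment zero.

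Cut the tree at the $z_\alpha$. If $m>0$, a piece without a free leg would give a non-trivial relation $\sum\det(z_\alpha,p_\alpha)=0$, which we have excluded. There are at least $m+1$ pieces and exactly $m+1$ free legs. Hence the marked vertices are bivalent and each piece has exactly one free leg, towards which we orient its edges. The moment of an edge is then determined by the points upstream of it. So all edges lie on finitely many lines, which pass close to the origin.

\emph{Gluing.} Subdivide along these lines and make the $z_\alpha$ vertices. This does not change the invariants \cite{AW}, and afterwards no map of compact type meets a zero-dimensional stratum. Away from those strata the double curves are smooth and disjoint. The decomposition and degeneration formulas \cite{ACGS,KLR} thus apply as in \cite[Sections 6--7]{Bou19}. A rigid tree $\Gamma$ contributes the product of its edge weights, divided by $|\Aut\Gamma|$, times an integral over the product of the moduli spaces of its vertices. The integrand consists of the insertions and the diagonals of the double curves.

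We may use the diagonals of the compact double curves. Indeed, suppose the incoming edges of a vertex meet their double curves away from the corners. The moment argument, applied in the fan of that component, shows that a curve of compact type then avoids all corners. By induction along the orientation, no additional solutions of compact type appear. For dimension reasons each diagonal now reduces to a point condition at the head of its edge.

\emph{Comparison.} The same analysis applies to $\overline S$ with its additional fixed markings. The two degenerations differ only in the ruled components at the vertices $\eta_i$. All edges at such a vertex are parallel to $\eta_i$, because our lines pass close to the origin. The corresponding curve therefore lies in one fibre of the ruling.

With two or more incoming edges the vertex contributes zero, since the point conditions can be put on different fibres. With one incoming edge the curve lies in a general fibre and does not see the blowup. With none, the vertex has a single edge and the curve covers one component of a singular fibre. If this component were $E_i$, the edge would be a free leg and the vertex would be the whole tree, contradicting $\eta_i\neq\rho_0$. A degree $a$ cover of the other component contributes $(-1)^{a-1}/(2a\sin(a\hbar/2))$ by \cite[Section 5]{Bou20}.

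Replacing these last vertices by fixed legs matches the trees contributing for $S$ with those contributing for $\overline S$. A fixed leg passing through a ruled component contributes $1/a$. Taking the ratio gives \eqref{eq:blowup}.
\end{proof}

\subsection{The scattering diagram}\label{sec:scatt}
Let $\mathfrak g$ be the nilpotent Lie algebra with basis $\fm\,e_{\overline\fm}$, where $\fm$ runs over the monomials of $R$ of non-zero charge, and with the $R$-linear bracket
\begin{equation}\label{eq:bracket}
[e_p,e_{p'}]=(-1)^{\det(p,p')}\,[\det(p',p)]\,e_{p+p'} .
\end{equation}
Put $G=\exp\mathfrak g$, and let $G^{(a)}$ be the normal subgroup given by monomials of degree at least $a$. The \emph{support} of $g\in G$ is the set of charges occurring in $\log g$. The set $\Pi$ of all possible charges is finite. The \emph{elementary} elements of $G$ are
\[
\Phi_i=\exp\Big(-\sum_{a\geq1}\frac{t_i^a\,e_{a\eta_i}}{a[a]}\Big),\qquad B_x=\exp\Big(\frac{x\,e_{c_jv_j}}{c_j}\Big)\quad(x=x_j\text{ or }x_{j,\alpha}).
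\]

For a primitive vector $v$ let
\[
H_v=\{p:\det(v,p)>0\}\cup\R_{<0}\,v,
\]
and let $G_v$ be the subgroup of elements supported in $H_v$. Since $\R^2\setminus0$ is the disjoint union of $H_v$ and $H_{-v}$, every $g$ factors uniquely as
\[
g=[g]_v\cdot g',\qquad[g]_v\in G_v,\quad g'\in G_{-v}.
\]
If $g$ is supported in a convex cone, then so are both factors.

Following \cite{GPS}, embed $R$ in a ring $\tilde R$ by $t_i=u_{i,1}+\dots+u_{i,d_i}$, where $u_{i,b}^2=0$, and let $\tilde G\supset G$ be the corresponding group. Then $\log\Phi_i$ is the sum of the commuting elements
\[
-\frac{a!}{a[a]}\,u_{i,A}\,e_{a\eta_i},\qquad\emptyset\neq A\subset\{1,\dots,d_i\},\quad a=|A|,\quad u_{i,A}=\prod_{b\in A}u_{i,b}.
\]
A \emph{ray} is a line or half-line in $\R^2$ which carries a multiple of a basis element, of charge $p$ say, and travels in the direction $-p$. We build a finite collection $\mathfrak D$ of rays as follows.
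\begin{enumerate}
\item Each of the elements just listed, and each $\log B_{x_j}$ with $j>m$, is carried by a general full line.
\item When rays carrying $Y_1,Y_2$ with $\det(p_1,p_2)>0$ cross and $[Y_2,Y_1]\neq0$, a new ray carrying $[Y_2,Y_1]$ starts at the crossing point.
\item Fix general points $z_1,\dots,z_m$. A \emph{broken line} for $z_\alpha$ comes in from infinity carrying some $\log B_{x_{j,\alpha}}$ and ends at $z_\alpha$. It may bend where it crosses a ray, taking on the commutator prescribed by (2). Each broken line continues beyond $z_\alpha$ as a new ray.
\end{enumerate}
The product along a path $\gamma$ is taken from left to right, and a ray carrying $Y$ contributes $\exp(\pm Y)$ with the sign of $\det(\dot\gamma,p)$. All monomials carried by rays square to zero, so in (2) we have $e^{Y_1}e^{[Y_2,Y_1]}e^{Y_2}=e^{Y_2}e^{Y_1}$. By generality, no three rays whose monomials have non-zero product meet. Hence $\mathfrak D$ is \emph{consistent}: the product around a loop enclosing no $z_\alpha$ is trivial.

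Let $O\in\tilde G$ be the product of $\exp Y$ over all rays travelling in the direction $\rho_0$.

\begin{prop}\label{prop:wall}
The coefficients of $\fm\,e_{-c_0\rho_0}$ in $\log O$, for $\fm$ complete, add up to
\[
\frac{(-1)^{D\cdot\beta}\,\ri^{\,n-1}}{c_1\cdots c_m}\sum_g\hbar^{2g-1+n}\,\LGW_g .
\]
\end{prop}

\begin{proof}
Tracing back a ray with a complete monomial gives a tropical curve counted by some $\mathsf N_{\boldsymbol\mu}$. Conversely, cut such a curve at its marked points. Each piece contains one free leg. In every piece other than that of leg $0$, the path from the free leg to the marked point leading towards leg $0$ is a broken line. So the curve comes from a unique ray.

We have $t_i^{d_i}=d_i!\,u_{i,1}\cdots u_{i,d_i}$, and there are $d_i!/(|\Aut\mu_i|\prod a!)$ set partitions of type $\mu_i$. The legs therefore contribute
\[
\frac1{c_1\cdots c_n\,|\Aut\boldsymbol\mu|}\prod_a\frac{-1}{a[a]} .
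\]
The vertices contribute their weights and the signs in \eqref{eq:bracket}. If $\epsilon(p)$ is $-1$ raised to the divisibility of $p$, then $(-1)^{\det(p,p')}=\epsilon(p)\epsilon(p')\epsilon(p+p')$. The signs thus multiply to $(-1)^{D\cdot\beta+\sum d_i}$. Now apply Proposition \ref{prop:trop}.
\end{proof}

\section{Step II: realising vectors by trees}

\subsection{The topological vertex}
Let $\Lambda$ be the ring of symmetric functions over $\mathbb K$, with Schur functions $s_\lambda$, power sums $\sfp_k$, Hall product $\langle\,,\rangle$ and vacuum $\vac=1$. We call the degree \emph{energy}. Put $\xi_\lambda=(q^{\lambda_i-i+1/2})_{i\geq1}$. For $b\neq0$ we read $\sfp_b(\xi_\lambda)$ as a rational function, so that $\sfp_b(\xi_\emptyset)=1/[b]$.

Identify $s_\lambda$ with $\bigwedge_i\mathbf v_{\lambda_i-i+1/2}$. For $a\neq0$ let $e_{(a,b)}$ act by $\mathbf v_j\mapsto(-1)^{ab}q^{b(j+a/2)}\mathbf v_{j+a}$, and put $e_{(0,b)}s_\lambda=\sfp_b(\xi_\lambda)s_\lambda$. Up to sign these are the operators of \cite[Section 2]{OP}. They satisfy \eqref{eq:bracket} for $p+p'\neq0$, while $[e_p,e_{-p}]$ is a scalar. The operator $e_{(a,b)}$ raises energy by $a$ and has adjoint $e_{(-a,b)}$, and $e_{(k,0)}=\sfp_k$ for $k>0$. With $\kappa_\lambda=\sum_i\lambda_i(\lambda_i-2i+1)$, define
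\[
\cT s_\lambda=(-1)^{|\lambda|}q^{\kappa_\lambda/2}s_\lambda,\qquad\Omega s_\lambda=(-1)^{|\lambda|}s_{\lambda^t}.
\]
Then
\begin{equation}\label{eq:conj}
\cT e_{(a,b)}\cT^{-1}=e_{(a,a+b)},\qquad\Omega\,e_{(a,b)}\Omega^{-1}=-e_{(a,-b)} .
\end{equation}

For $\det(w,\mathsf f)=1$, let $F_{w,\mathsf f}$ be $\Lambda$ with $e_p$ acting as $e_{(\det(w,p),\det(\mathsf f,p))}$. By \eqref{eq:conj}, $\cT$ identifies $F_{w,\mathsf f}$ with $F_{w,\mathsf f+w}$, and we write $F_w$ for this module. On $F_w$ the operator $e_p$ has energy $\det(w,p)$, and
\begin{equation}\label{eq:vacuum}
e_{kw}\vac_w=-\frac1{[k]}\vac_w\qquad(k\neq0).
\end{equation}
The pairing $(\phi,\psi)=\langle\phi,\Omega\psi\rangle$ between $F_{-w,-\mathsf f}$ and $F_{w,\mathsf f}$ is invariant and independent of $\mathsf f$.

The topological vertex is the cyclically symmetric \cite{ORV} trilinear form
\[
\cW(s_\lambda,s_\mu,s_\nu)=q^{\kappa_\nu/2}s_\mu(\xi_\emptyset)\sum_\zeta s_{\lambda/\zeta}(\xi_{\mu^t})\,s_{\nu^t/\zeta}(\xi_\mu).
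\]
At a vertex with outward directions $w_1,w_2,w_3$ in anticlockwise order, we regard it as a form on $F_{w_1,w_2}\otimes F_{w_2,w_3}\otimes F_{w_3,w_1}$. Given a toric diagram, contract these forms along the compact edges $e$ using the pairing, with weight $Q_e^{\text{energy}}$. On a leg without a brane insert $\vac$. On a leg with a brane of framing $\mathsf f$ insert the \emph{brane vector} $\exp(\sum_jx_je_{c_j\mathsf f}/c_j)\vac$, where $j$ runs over the boundary circles allowed on it. Call the result $Z$.

If the two framings of an edge $w$ add up to $bw$, the contraction is the usual one, with propagator $\sum_\lambda(-1)^{(b+1)|\lambda|}q^{b\kappa_\lambda/2}s_\lambda\otimes s_{\lambda^t}$.

\begin{thm}[\cite{AKMV,LLLZ,MOOP,NaT}]\label{thm:vertex}
For a smooth toric Calabi--Yau threefold, $\sum_g\hbar^{2g-2+n}\,\OGW_{g,\mathbf c,\beta'}(X,\mathbf L)$ is $\ri^n$ times the coefficient of $Q^{\beta'}x_1\cdots x_n$ in $\log Z$.
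\end{thm}

At a vertex $u=w+w'$ of a toric tree, the pairing turns $\cW$ into a map $V$ from $F_w\otimes F_{w'}$ to the completion of $F_u$.

\begin{lem}\label{lem:inv}
We have $e_pV=V(e_p\otimes1+1\otimes e_p)$ for all $p\neq0$.
\end{lem}

\begin{proof}
Let $\tau_\mu$ be the substitution $\sfp_k\mapsto\sfp_k+\sfp_k(\xi_\mu)$. Then
\[
\cW(\phi,s_\mu,\psi)=s_\mu(\xi_\emptyset)\,\langle\tau_{\mu^t}\phi,\ \tau_\mu\Omega\cT\psi\rangle .
\]
Move $e_{(k,0)}$ from the left of this product to the right. By \eqref{eq:conj} and $\sfp_k(\xi_{\mu^t})=-\sfp_{-k}(\xi_\mu)$, we find for every $k\neq0$ that $\cW$ is annihilated by
\[
e_{(k,0)}\otimes1\otimes1+1\otimes e_{(0,-k)}\otimes1+1\otimes1\otimes e_{(-k,k)} .
\]
This is the action of $e_{kw_2}$. By cyclic symmetry $e_{kw_1}$ annihilates $\cW$ too. Every other $e_p$ is a multiple of a commutator of such elements.
\end{proof}

Let $\det(u,v)=1$ and put $\Gamma_\pm(z)=\exp\sum_{k>0}z^ke_{(\mp k,0)}/(k[k])$. Using the framing $v$ on source and target, we have
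\begin{equation}\label{eq:twoleg}
V\big(\vac_{\pm v}\otimes\,\cdot\,\big)=\Gamma_-(1)^{\pm1}\,\Gamma_+(1)^{\pm1}.
\end{equation}
Indeed, by Lemma \ref{lem:inv} and \eqref{eq:vacuum} both sides have the same commutators with all $e_{kv}$. These determine an operator up to a scalar, and both vacuum entries are $1$.

The rules above define a series $Z_T$ for any closed tree $T$, planar or not. Here we use a separate variable for each entry in the list of each brane.

\begin{lem}\label{lem:bridge}
Fix a complete placement. Only finitely many choices of the $k_\gamma$ give a non-zero coefficient of $\log Z_X$. The sum of these coefficients is the coefficient of $\log Z_T$ with the degrees \eqref{eq:degree}.
\end{lem}

\begin{proof}
By \eqref{eq:twoleg}, a bridge whose middle edge has weight $Q$ inserts the operator
\[
\Gamma_-(1)\Gamma_+(1)\,Q^{\text{energy}}\,\Gamma_-(1)^{-1}\Gamma_+(1)^{-1}=C(Q)\cdot\Gamma_-(1)\Gamma_-(Q)^{-1}\,\Gamma_+(1)\,Q^{\text{energy}}\,\Gamma_+(1)^{-1},
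\]
where $C(Q)=\exp(-\sum_kQ^k/(k[k]^2))$. After division by $C(Q)$ its matrix entries are polynomial in $Q$, and at $Q=1$ it is the identity. The term $\log C(Q)$ does not contribute, because some edge of $T$ has positive degree: take the edge leading to a non-trivial part of the placement which is furthest from the root.
\end{proof}

\subsection{Realisable vectors}
An element $\exp Y\in G$ acts on each $F_w\otimes R$ by the exponential of $Y$. This action commutes with $V$. It respects the group law up to scalars all of whose monomials have charge zero, and we write $\sim$ for equality up to such an invertible scalar. Let $\pi$ be the projection which keeps, in the coefficient of each monomial $\fm$, only the part of energy $\det(w,\overline\fm)$. It commutes with $G$.

The projection $\pi$ selects curve classes, and selecting classes does not commute with taking logarithms. We get around this by working with all powers $Z^k$ at once. They are computed by the same rules from $F_w^{\otimes k}$, $V^{\otimes k}$ and the total energy.

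A \emph{weight} on an edge $e$ is a nilpotent element $f_e\in R$ whose monomials have charges in $\Z w_e$. For a weighted toric tree define $\Psi_k$ by starting at the leaves and moving towards the root:
\begin{itemize}
\item a leaf gives the $k$th tensor power of its vacuum or brane vector;
\item an unlabelled vertex applies $\pi V^{\otimes k}$;
\item a vertex labelled $i$ applies $\pi\,(1-t_i)^{-1}V^{\otimes k}$;
\item an edge $e$ multiplies by $e^{kf_e}$.
\end{itemize}

\begin{defn}
A weighted tree \emph{realises} $\psi\in F_w\otimes R$ if $\Psi_k=\psi^{\otimes k}$ for all $k\geq1$. It does so \emph{strictly} if the weight of its root has charge zero.
\end{defn}

Both notions are preserved by $\sim$.

\begin{lem}\label{lem:rules}
Let $g,b\in G$.
\begin{enumerate}
\item If $\det(w,w')=\pm1$ and $g\vac_w$, $g\vac_{w'}$ are realisable, then joining their trees at an unlabelled vertex strictly realises $g\vac_{w+w'}$.
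\item If $\det(u,\eta_i)=1$ and $g\vac_{-\eta_i}$, $g\vac_{u+\eta_i}$ are realisable, then joining their trees at a vertex labelled $i$ strictly realises $g\Phi_i\vac_u$.
\item If $b$ is supported in $\{\det(w,\cdot)\leq0\}$, then $b\vac_w=e^f\vac_w$ for a weight $f$. So a tree realising $g\vac_w$ also realises $gb\vac_w$, after a change of its root weight. If $b$ is supported in $\{\det(w,\cdot)<0\}$, then $f=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2), move $g^{\otimes k}$ past $V^{\otimes k}$ and $\pi$ to reduce to $g=1$. In (1), $\pi$ then keeps only the vacuum component. In (2), $V(\vac\otimes\vac)=\Gamma_-(1)^{-1}\vac$ by \eqref{eq:twoleg}, and $\pi(1-t_i)^{-1}$ multiplies the part of total energy $d$ by $t_i^d$. This gives $(\Phi_i\vac)^{\otimes k}$. For (3), operators of negative energy kill $\vac$, and those of energy zero act by \eqref{eq:vacuum}.
\end{proof}

\begin{prop}\label{prop:criterion}
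Let $T$ be a closed tree whose halves $T^\mp$, with suitable weights, strictly realise vectors $\psi^\mp$. If
\[
(\psi^-,\psi^+)\sim\big(\vac_{-\rho_0},\,O\vac_{\rho_0}\big),
\]
then the family of $T$ satisfies \eqref{eq:main}.
\end{prop}

\begin{proof}
For each term $a\fm$ of each weight $f_e$ introduce a new variable $y$, and let $Z'=Z_T\exp(\sum ay)$. Extend placements by allowing powers of $y$, which count as powers of $\fm$ placed on $e$. For a series $A$ put
\[
\Sigma(A)=\sum(\text{monomial of the placement})\cdot(\text{corresponding coefficient of }A)\in R,
\]
where the sum runs over the extended placements with total charge in $\Z\rho_0$. The projections $\pi$ impose exactly the degrees \eqref{eq:degree}. Hence
\[
\Sigma(Z'^k)=(\Psi_k(T^-),\Psi_k(T^+))=(\psi^-,\psi^+)^k .
\]
Both sides are polynomials in $k$. Their linear terms give
\[
\Sigma(\log Z_T)+\Sigma\Big(\sum ay\Big)=\log(\psi^-,\psi^+).
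\]

A placement contributes to the second term only if it consists of a single $y$ and all its degrees vanish. If $y$ has non-zero charge, then by strictness its edge $e$ is not a root, and the edge preceding $e$ has non-zero degree. So the second term has charge zero.

By \eqref{eq:vacuum}, $e_{-c_0\rho_0}$ acts on $\vac_{\rho_0}$ by $1/[c_0]$. The coefficient of a complete monomial in $\Sigma(\log Z_T)$ is therefore its coefficient in $\log O$ divided by $[c_0]=2\ri\sin(c_0\hbar/2)$. Now combine Lemma \ref{lem:bridge}, Theorem \ref{thm:vertex} and Proposition \ref{prop:wall}. The powers of $\ri$ multiply to $\ri^n\ri^{n-1}\ri^{-1}=(-1)^{n+1}$.
\end{proof}

\section{Step III: no interior markings}

Let $m=0$. Put
\[
B_s=\prod_{j\geq1,\ v_j=\rho_s}B_{x_j},\qquad\Theta_s=B_s\prod_{i\in I_s}\Phi_i ,
\]
and define $h_s\in G_{\rho_s}$ by downward recursion:
\begin{equation}\label{eq:rec}
h_{rN}=1,\qquad h_{s-1}=[h_s\Theta_s]_{\rho_{s-1}} .
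\end{equation}

\subsection{The recursion computes the wall}

\begin{prop}\label{prop:spiral}
We have $(\vac,h_0\vac_{\rho_0})=(\vac,O\vac_{\rho_0})$, for a suitable choice of the lines of $\mathfrak D$.
\end{prop}

\begin{proof}
Choose the lines so that all their moments $\det(z,p)$ are positive. Moments add when rays meet, so every ray has positive moment. For a general direction $\theta$, let $h(\theta)\in\tilde G$ be the product along the half-line $\R_{\geq0}\theta$. This half-line meets only rays with $\det(\theta,p)>0$.

Let $\theta_s$ be slightly anticlockwise from $\rho_s$ and put $\hat h_s=h(\theta_s)$. Then $\hat h_s$ is supported in $H_{\rho_s}$. Apply consistency to a large sector between $\theta_{s-1}$ and $\theta_s$. Its arc crosses the incoming lines of direction $\rho_s$, which contribute $\Theta_s^{-1}$, and some outgoing rays. The charges of the latter lie in $H_{-\rho_{s-1}}$. We obtain $\hat h_s\Theta_s=\hat h_{s-1}g$ with $g$ supported in $H_{-\rho_{s-1}}$. So the periodic sequence $\hat h_s$ satisfies the recursion in \eqref{eq:rec}.

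Suppose that $h_s=\hat h_s\exp\delta$ with $\delta$ of degree at least $a$. Modulo $\tilde G^{(a+1)}$ the element $\delta$ is central, so one step of the recursion replaces it by its part with charges in $H_{\rho_{s-1}}$. The fan is complete, so the $r$ sets $H_{\rho_s}$ have empty intersection. After $r$ steps the two sequences thus agree modulo $\tilde G^{(a+1)}$. Since $\tilde G^{(N+1)}$ is trivial, $h_0=\hat h_0$.

Finally, let $\theta$ be slightly clockwise from $\rho_0$. Consistency gives $h_0\Theta_0=h(\theta)O$. All four factors are supported in $\{\det(\rho_0,\cdot)\geq0\}$. Pass to the abelian quotient which keeps only charges parallel to $\rho_0$. There $\Theta_0$ and $h(\theta)$ are supported in $\R_{>0}\rho_0$, while $h_0$ and $O$ are supported in $\R_{<0}\rho_0$. Hence $h_0$ and $O$ have the same part of energy zero. The remaining part of $h_0$ raises energy, so it does not affect the vacuum entry.
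\end{proof}

\subsection{The fern realises the recursion}

\begin{prop}\label{prop:fern}
The part of the fern which starts at a comb $C_s$ strictly realises $h_{s-1}\vac_{\rho_{s-1}}$, for suitable weights.
\end{prop}

\begin{proof}
We use downward induction on $s$. Each tooth of $C_s$ carries a tree realising $h_s\vac_{\rho_s}$. For $s=rN$ this tree is the bare tooth. By Lemma \ref{lem:rules}(3) it also realises $h_sB_s\vac_{\rho_s}$.

Let $w$ be the last leaf of $C_s$. By the choice of $M$ we have $\det(w,p)<0$ for all $p\in\Pi\cap H_{\rho_s}$. The element $B_s$ normalises $G_{\rho_s}$, so
\[
h_sB_s\vac_w\sim B_s\,(B_s^{-1}h_sB_s)\vac_w=B_s\vac_w .
\]
This is the brane vector of the leaf. Applying Lemma \ref{lem:rules}(1) $M$ times with $g=h_sB_s$, we realise $h_sB_s\vac$ on the edge $\rho_{s-1}+|I_s|\rho_s$.

Now apply Lemma \ref{lem:rules}(2) at each labelled vertex. At each stage $g$ is supported in $\{\det(\rho_s,\cdot)\geq0\}$, so $g\vac_{-\rho_s}$ is realised by a bare leaf. The result strictly realises $h_s\Theta_s\vac_{\rho_{s-1}}$.

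Write $h_s\Theta_s=h_{s-1}g'$. The factor $g'$ is supported in $H_{-\rho_{s-1}}$ and in $\{\det(\rho_s,\cdot)\geq0\}$. The second set does not contain $\rho_{s-1}$, so $g'$ has negative energy and fixes $\vac_{\rho_{s-1}}$.
\end{proof}

Propositions \ref{prop:criterion}, \ref{prop:spiral} and \ref{prop:fern} prove Theorem \ref{thm:main} for $m=0$, and with it Theorem \ref{thm:C}.

\section{Step IV: interior markings}

Interior points emit rays in all directions, and the moments are no longer all positive. We replace the recursion \eqref{eq:rec} by a closure property.

\subsection{Closure under factorisation}
Let $\cS\subset G$ be the set of those $g$ for which $g\psi$ is strictly realisable whenever $\psi$ is a vacuum or a brane vector in any $F_w$. It contains $1$ and is closed under products. Indeed, let $g,g'\in\cS$ and take a tree realising $g'\psi$. Onto each leaf, with vector $\psi'$ say, graft a tree realising $g\psi'$. Since $g$ commutes with $V$ and $\pi$, the result realises $gg'\psi$.

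We will use the following \emph{splitting}. Fix a primitive vector $v$. If $g\vac_w$ is realisable for all $w$ with $\det(w,v)=\pm1$, then it is strictly realisable for all other $w$. To see this, suppose that $|\det(w,v)|\geq2$. There is a basis $w',w''$ with $w=w'+w''$ such that $\det(w',v)$ and $\det(w'',v)$ lie strictly between $0$ and $\det(w,v)$. If $w=\pm v$, any basis with sum $w$ has determinants $\pm1$ with $v$. Now use Lemma \ref{lem:rules}(1) and induction.

\begin{lem}\label{lem:brane}
Let $B\vac_w$ be a brane vector with framing $\mathsf f$. Let $g=b\gamma$, where $b\in\cS$ and $\gamma\in G_v$ for some $v$ with $\mathsf f\notin H_v$. If $g\vac_{w'}$ is realisable for all $w'$, then $gB\vac_w$ is strictly realisable.
\end{lem}

\begin{proof}
Factor $\gamma=\gamma'\gamma''$ with $\gamma'\in G_{\mathsf f}$ and $\gamma''\in G_{-\mathsf f}$. Since $\mathsf f\notin H_v$, the element $\gamma''$ is supported in $\{\det(\mathsf f,\cdot)<0\}$. Put $w_\pm=w\pm K\mathsf f$ with $K$ large. As in the proof of Proposition \ref{prop:fern},
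\[
\gamma'B\vac_{w_-}\sim B\vac_{w_-},\qquad\gamma''B\vac_{w_+}\sim B\vac_{w_+}.
\]

The vector $b\gamma'B\vac_{w_-}\sim bB\vac_{w_-}$ is realisable because $b\in\cS$. The vector $b\gamma'B\vac_{\mathsf f}$ is realisable by Lemma \ref{lem:rules}(3), because $b\gamma'\vac_{\mathsf f}\sim g\vac_{\mathsf f}$. A comb with $2K$ teeth $\mathsf f$ therefore realises $b\gamma'B\vac_{w_+}\sim gB\vac_{w_+}$. The vector $gB\vac_{-\mathsf f}$ is realisable by Lemma \ref{lem:rules}(3) as well. A second comb with $K$ teeth $-\mathsf f$ then strictly realises $gB\vac_w$.
\end{proof}

\begin{lem}\label{lem:S}
The set $\cS$ contains the elementary elements. If $a,b\in\cS$, then $a\,[a^{-1}b]_v\in\cS$ for every primitive $v$.
\end{lem}

\begin{proof}
Let $g$ be elementary with direction $v$. If $\det(w,v)=-1$, then $g$ fixes $\vac_w$. If $\det(w,v)=1$, then $g\vac_w$ is either a brane vector or is strictly realised by one labelled vertex. Splitting handles all other vacua.

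Now consider a brane vector $B\vac_w$ with framing $\mathsf f$. If $\mathsf f\neq v$, some $H_{v'}$ contains $v$ but not $\mathsf f$, and Lemma \ref{lem:brane} applies with $b=1$. If $\mathsf f=v$ and $g=B_x$, then $gB\vac_w$ is again a brane vector. If $\mathsf f=v$ and $g=\Phi_i$, then $g$ commutes with $B$, and Lemma \ref{lem:rules}(2) realises $B\Phi_i\vac_w$.

For the second claim put $g=a[a^{-1}b]_v$. Then
\[
g=a\gamma_+=b\gamma_-\qquad\text{with }\gamma_\pm\in G_{\pm v}.
\]
This description is symmetric under $(a,v)\leftrightarrow(b,-v)$. For vacua it thus suffices, by splitting, to treat $\det(w,v)=1$. Write $w=Kv+(w-Kv)$ with $K$ large. By Lemma \ref{lem:rules}(3),
\[
g\vac_v\sim e^f\,b\vac_v,\qquad g\vac_{w-Kv}\sim a\vac_{w-Kv}.
\]
Both are realisable, so a comb with $K$ teeth strictly realises $g\vac_w$. For brane vectors use Lemma \ref{lem:brane}, noting that the framing lies outside one of $H_v$ and $H_{-v}$.
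\end{proof}

\begin{prop}\label{prop:group}
The set $\cG=\{a^{-1}b:a,b\in\cS\}$ is a subgroup of $G$. It contains the elementary elements and is preserved by all the maps $g\mapsto[g]_v$.
\end{prop}

\begin{proof}
Given $a_0,b_0\in\cS$, put $a_{k+1}=a_kb_k$ and $b_{k+1}=b_ka_k$. Then $a_{k+1}^{-1}b_{k+1}$ is the commutator of $a_k^{-1}b_k$ with $a_k$. Since $G$ is nilpotent, $a_k=b_k$ for large $k$. One of these two words ends in $a_0$ and the other in $b_0$. Hence $a_0b_0^{-1}\in\cG$, which shows that $\cG$ is a group. The rest follows from Lemma \ref{lem:S}, because $[a^{-1}b]_v=a^{-1}\cdot a[a^{-1}b]_v$.
\end{proof}

For a primitive $v$ choose $v'$ slightly clockwise from $v$, so that $\Pi\cap H_{-v}\cap H_{v'}=\Pi\cap\R_{>0}v$. Put
\[
\pr_v(g)=\big[[g]_{-v}\big]_{v'} .
\]
This is a retraction onto the elements supported in $\R_{>0}v$. It preserves $\cG$ and is compatible with the quotients by $\tilde G^{(a)}$. If $Y$ lies in an abelian subalgebra spanned by basis elements, then $\pr_v(\exp Y)$ is the exponential of the part of $Y$ in direction $v$.

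\subsection{The walls lie in $\cG$}

\begin{prop}\label{prop:inG}
For a suitable choice of the lines and points of $\mathfrak D$, we have $O\in\cG$.
\end{prop}

\begin{proof}
Choose one line for each $i\in I$, one for each fixed marking, and points $z_\alpha$. We take their moments and coordinates linearly independent over $\mathbb Q$. Obtain the lines indexed by $(i,A)$ by displacing the $i$th line by general multiples of a small $\varepsilon>0$. The starting points of rays depend affinely on $\varepsilon$, and the combinatorics of $\mathfrak D$ is constant for small $\varepsilon$. Let $\mathfrak D_0$ be the limit as $\varepsilon\to0$. It has the same $O$, and it is consistent away from the $z_\alpha$. Its full lines combine to elementary elements.

Let $g_{z,v}\in\tilde G$ be the product over the rays of $\mathfrak D_0$ which start at $z$ and have charge in direction $v$. Put $\cG_a=\cG\,\tilde G^{(a)}$. We show by induction on $a$ that all $g_{z,v}$ lie in $\cG_a$. The case $a=1$ is trivial. Assume the claim for $a$. Using $\pr_v$, write $g_{z,v}=g'_{z,v}\exp\delta_{z,v}$, where $g'_{z,v}\in\cG$, both factors are supported in $\R_{>0}v$, and $\delta_{z,v}$ has degree at least $a$.

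\emph{Unmarked points.} Suppose that $z$ is none of the $z_\alpha$. We use consistency around $z$, as in the algorithm of Kontsevich and Soibelman \cite{KS}. Modulo $\tilde G^{(a+1)}$ all the $\delta$ are central. A ray passing through $z$ is crossed twice with opposite signs, so its $\delta$ cancels. It follows that $\exp\sum_v\delta_{z,v}\in\cG_{a+1}$. Applying $\pr_v$ gives $g_{z,v}\in\cG_{a+1}$.

\emph{Marked points.} Let $z=z_\alpha$. The rays whose monomials do not involve the index $\alpha$ are independent of $z_\alpha$, so none of them passes through it. Two rays which both involve $\alpha$ commute. Hence the rays starting at $z_\alpha$ all come from broken lines.

A broken line for $z_\alpha$ can only bend on rays not involving $\alpha$, and the moment of each of its segments depends non-trivially on $z_\alpha$. So in the limit it still crosses these rays transversally, away from their starting points and mutual crossings. Group the broken lines by their limiting path and by their variable $x=x_{j,\alpha}$. The total element of one group is obtained from $B_x$ as follows: at each corner, conjugate by the product along the path of the rays crossed there, and apply $\pr_v$ for the new direction $v$. Here we use that all multiples of $x$ commute.

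Since $x$ has degree one, the result modulo $\tilde G^{(a+1)}$ depends on the crossed rays only modulo $\tilde G^{(a)}$. We may thus replace them by elements of $\cG$. This gives $g_{z,v}\in\cG_{a+1}$.

For large $a$ we have $\cG_a=\cG$. Finally, $O$ is a product of elements $g_{z,-\rho_0}$ and elementary elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:inG}, $O=a^{-1}b$ with $a,b\in\cS$. Choose trees $T^-$ and $T^+$ strictly realising $a\vac_{-\rho_0}$ and $b\vac_{\rho_0}$. By Lemma \ref{lem:rules}(1) we may assume that $T^+$ has a vertex. The pairing is invariant, so
\[
(a\vac,b\vac)\sim(\vac,O\vac),
\]
and Proposition \ref{prop:criterion} applies. The statement about the fern was proved in Step III.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Topological vertex}
By Lemma \ref{lem:bridge}, the bridges can be ignored in calculations. For $m=0$ the logarithmic invariants of any Looijenga pair are thus obtained by applying the vertex rules to the fern, taking the logarithm, and adding the coefficients \eqref{eq:degree} of the complete placements.

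For $n=0$ the branes play no role. The left-hand side of \eqref{eq:main} is then a sum of closed invariants of $X$, and the prefactor on the right is $(-1)^{c_0+1}/(2\sin(c_0\hbar/2))$. This is the relation found in \cite{GNS} for certain two-component pairs, now valid in summed form for all Looijenga pairs.

\subsection{Two examples}
First take $S=\mathbb P^1\times\mathbb P^1$ with its toric boundary, $\rho_0=(0,-1)$, $v_1=(0,1)$, $c_0=c_1=c$ and $m=0$. Then $\LGW_0=1/c$, and the invariants of higher genus vanish. A single vertex $\rho_0=(1,0)+(-1,-1)$, with a brane of framing $(0,1)$ on the leaf $(1,0)$, already satisfies \eqref{eq:main}. Here $X=\mathbb C^3$, and both sides equal $1/(2c\hbar\sin(c\hbar/2))$.

The second example shows why the fern has to wind around the fan more than once. Take a toric pair, $m=0$, all contact orders equal to $1$, and
\[
\rho_0=(0,-1),\qquad v_1=(1,-1),\qquad v_2=(1,3),\qquad v_3=(-2,-1).
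\]
The vectors $v_1,v_2,v_3$ do not lie in a half-plane. In the recursion \eqref{eq:rec}, the coefficient of $x_1x_2x_3\,e_{(0,1)}$ in $\log h_0$ has two contributions.
\begin{itemize}
\item If all three markings are placed on the first turn, $v_3$ combines with $v_2$ and then with $v_1$. This gives $[5][1]$.
\item If marking $1$ is placed on the second turn, $v_1$ combines with $v_3$ and then with $v_2$. This gives $[3][1]$.
\end{itemize}
Their sum is $[4][2]$, so
\[
\sum_g\hbar^{2g+2}\,\LGW_g=4\sin(2\hbar)\sin\hbar .
\]
In particular $\LGW_0=8$, whereas the first turn alone would give $5$.

\end{document}
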